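\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title{Classification of the nonnegative solutions of the Hamilton-Jacobi parabolic equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the nonnegative classical solutions of
\[
u_t-\Delta u+|\nabla u|^q=0
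\]
in $\R^N\times(0,T)$, for every $q>1$, with no assumption as $t\to0$ or $|x|\to\infty$.

For $q<2$ they are in order preserving bijection with classes of Borel measures, possibly infinite, which vanish on the sets of zero Bessel capacity $C_{(2-q)/q,q'}$. For $q>2$ they are in order preserving bijection with the lower semicontinuous functions $f:\R^N\to[0,\infty]$, $f\not\equiv\infty$.

This gives necessary and sufficient conditions for the solvability of the Cauchy problem with a Radon measure as initial datum, and unconditional uniqueness in the whole range $1<q<2$. It also shows that the initial trace $(\Sc,u_0)$ of Bidaut-V\'eron and Dao determines the solution if and only if $q<(N+2)/(N+1)$.\bigskip

\textbf{A.M.S. Subject Classification} 35K15, 35K55, 35A02, 35B33, 31C15
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the \textit{nonnegative} solutions of
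\begin{equation}\label{eq}
\Lc u:=u_t-\Delta u+|\nabla u|^q=0
\end{equation}
in $Q_T=\R^N\times(0,T)$, where $q>1$ and $T\le\infty$. We want to describe \textit{all} of them by their behaviour at $t=0$. We set
\[
p=q'=\frac q{q-1},\qquad a=p-2=\frac{2-q}{q-1},\qquad q_*=\frac{N+2}{N+1},
\]
and we denote by $G_t$ the heat kernel and by $P_tf=G_t*f$ the heat semigroup.

For $q=2$ the answer is classical. The function $e^{-u}$ is bounded and caloric, so the solutions are the functions
\begin{equation}\label{cole}
u=-\ln P_t(e^{-f}),\qquad f:\R^N\to[0,\infty]\text{ measurable and not a.e.\ infinite}.
\end{equation}

Let us review what is known for $q\ne2$, beginning with solutions which have a Radon measure $u_0$ as \textit{trace}: this means that $u(\cdot,t)\to u_0$ weakly$^*$ as $t\to0$. Existence and uniqueness hold for bounded measures when $q<q_*$, and in $C([0,T);L^r)$ when $q<(N+2r)/(N+r)$, see \cite{BL,BSW,BD2}. The limiting exponent is treated in \cite{BSW} in a class of mild solutions. For $q_*\le q<2$, every $u_0\in L^1_{loc}$ is admissible \cite{BSW,Bi} and Dirac masses are not \cite{BL,BD1}. These works do not characterize the admissible measures, nor give uniqueness in $L^1$. For $q>2$, existence is known when $u_0$ is a nondecreasing limit of continuous functions \cite{BSW,Bi}, and the case of general $L^r$ data is recorded as open in \cite{BD2}.

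Bidaut-V\'eron \cite{Bi} proved that every nonnegative classical solution in $Q_T$ satisfies
\begin{equation}\label{grad}
|\nabla u|^q\le\frac{u}{(q-1)t},
\end{equation}
an estimate found in \cite{BL} for bounded solutions. Bidaut-V\'eron and Dao \cite{BD3} then showed that every solution has a \textit{trace} $(\Sc,u_0)$. Here $\Sc$ is a closed set, $\int_Bu(\cdot,t)\to\infty$ for each open ball $B$ meeting $\Sc$, and $u(\cdot,t)$ converges weakly$^*$ in $\R^N\setminus\Sc$ to the Radon measure $u_0$. For $q<q_*$ they constructed a minimal solution with a given trace, and in some cases a maximal one. Uniqueness was known for the very singular solution, whose trace is $(\{0\},0)$ \cite{BKL,BD1}, and was left open in general.

The same program has been completed for the absorption term $u^q$. See \cite{MV1,MV2} for the subcritical range, and \cite{DK,Ms,Ma,GV} for the supercritical one, where a finer notion of trace is needed. That theory uses throughout a universal upper bound on the solutions, and the fact that a sum of supersolutions is a supersolution. As pointed out in \cite{BD3}, neither is available for (\ref{eq}). For the stationary equation $-\Delta u+|\nabla u|^q=0$, a necessary capacitary condition on boundary measures is given in \cite{NV}.

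\subsection{Main results}

From now on, a \textit{solution} is a nonnegative classical solution. For $q\le2$ every nonnegative weak solution is classical, see Section \ref{s2}.

Sections \ref{s3} to \ref{s5} concern the range $1<q<2$, where $p>2$ and $a>0$. Let $W=W^{a/p,p}(\R^N)$, with
\[
\|\eta\|_W^p=\|\eta\|_p^p+\iint\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{N+a}}\,dx\,dy,
\]
and let $\cp(E)$ be the infimum of $\|\eta\|_W^p$ over the functions such that $\eta\ge1$ a.e.\ near $E$. A set is \textit{polar} if its capacity is zero. The polar sets are the null sets of the Bessel capacity $C_{(2-q)/q,q'}$ \cite[Section 4.4]{AH}. Points are polar if and only if $q\ge q_*$. Elements of $W$ are identified with their precise representatives, and we set
\[
X=\{\eta\in W\cap L^\infty:\ \eta\ge0,\ \operatorname{supp}\eta\text{ compact}\}.
\]

\begin{definition}
We denote by $\mathcal M_0$ the set of Borel measures on $\R^N$, with values in $[0,\infty]$, which vanish on polar sets. We write $\mu\preceq\mu'$ if $\int\eta^pd\mu\le\int\eta^pd\mu'$ for all $\eta\in X$, and we identify $\mu$ and $\mu'$ when $\mu\preceq\mu'\preceq\mu$. We call $\mu$ \textbf{proper} if $\int\eta^pd\mu<\infty$ for some $\eta\in X\setminus\{0\}$.
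\end{definition}

These measures need not be $\sigma$-finite. They are a fractional version of the class introduced by Dal Maso and Mosco \cite{DM}. Our main result is that \textit{the proper measures parametrize the solutions}.

\begin{theorem}\label{A}
Let $1<q<2$.

(i) For every solution $u$ in $Q_T$ there is a proper $\mu_u\in\mathcal M_0$, called the \textbf{fine trace} of $u$, such that for all $\eta\in X$ and $\kappa>0$,
\begin{equation}\label{fine}
\lim_{t\to0}\int u(\cdot,t)(P_t\eta)^p\,dx=\lim_{t\to0}\int\min(u(\cdot,t),\kappa t^{-a/2})\,\eta^p\,dx=\int\eta^pd\mu_u .
\end{equation}

(ii) Two solutions in $Q_T$ satisfy $u\le v$ if and only if $\mu_u\preceq\mu_v$.

(iii) Every proper $\mu\in\mathcal M_0$ is the fine trace of exactly one solution in $Q_\infty$. This solution is the limit of a nondecreasing sequence of solutions whose traces are bounded measures with compact support.
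\end{theorem}

Uniqueness comes from a \textit{two-sided pointwise estimate}. We set
\[
\K[\eta](x,t)=\int_0^tP_{t-\tau}(|\nabla P_\tau\eta|^p)(x)\,d\tau .
\]

\begin{theorem}\label{B}
Let $1<q<2$, let $u$ be a solution with fine trace $\mu$, and let
\[
F_\mu(x,t)=\inf_{\eta\in X,\ \eta\le1}\Big\{P_t(\eta^p\mu)(x)+\K[\eta](x,t)+t^{-a/2}\big(1-P_t\eta(x)\big)^p\Big\}.
\]
Then $C^{-1}F_\mu\le\min(u,t^{-a/2})\le CF_\mu$ in $Q_T$, with $C=C(N,q)$.
\end{theorem}

In Section \ref{s6} we treat the range $q>2$. There \textit{the initial value at each single point matters}, as it does for first order equations \cite{BJ}. For continuous data, attained continuously, uniqueness without growth conditions is due to \cite{BQR}.

\begin{theorem}\label{C}
Let $q>2$. For every solution $u$ in $Q_T$, the limit $f_u(x)=\lim_{t\to0}u(x,t)\in[0,\infty]$ exists at every point. The map $u\mapsto f_u$ is a bijection onto the set of lower semicontinuous functions $f:\R^N\to[0,\infty]$, $f\not\equiv\infty$. Moreover $u\le v$ if and only if $f_u\le f_v$.
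\end{theorem}

Together with (\ref{cole}), Theorems \ref{A} and \ref{C} cover every $q>1$. In Section \ref{s7} we deduce the answers to the questions recalled above.

\begin{corollary}\label{D}
Let $u_0$ be a nonnegative Radon measure on $\R^N$.

(i) Let $1<q<2$. A nonnegative weak solution with trace $u_0$ exists if and only if $u_0$ vanishes on polar sets, and it is then unique. This applies to every nonnegative $u_0\in L^1_{loc}(\R^N)$.

(ii) Let $q>2$. A nonnegative weak solution with trace $u_0$ exists if and only if $u_0$ has a lower semicontinuous density. If in addition $u_0\ne0$, there are infinitely many classical solutions with trace $u_0$.
\end{corollary}

For example, if $q>2$, the characteristic function of a Cantor set of positive measure is not the trace of any nonnegative weak solution.

\begin{corollary}\label{F}
(i) If $1<q<q_*$, the map $u\mapsto(\Sc,u_0)$ is a bijection from the solutions onto the pairs formed by a closed set $\Sc\ne\R^N$ and a nonnegative Radon measure on $\R^N\setminus\Sc$.

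(ii) If $q\ge q_*$ and $B$ is an open ball, infinitely many solutions have the trace $(\overline B,0)$.

(iii) Let $1<q<2$ and let $E$ be closed. There is a solution $u\not\equiv0$ such that $u(\cdot,t)\to0$ in $L^1_{loc}(\R^N\setminus E)$ if and only if $E$ is not polar.
\end{corollary}

The sign condition cannot be dropped: for $q_*<q<2$ there is a negative self-similar solution which tends to $0$ in $L^1$ as $t\to0$ \cite{BSW}. We do not treat the Dirichlet problem, and for $q>2$ we do not classify the weak solutions which are not classical, such as the stationary one of \cite[Theorem 1.5]{Bi}.

Three ideas come from the semilinear theory. They are the use of powers of $P_t\eta$ as test functions \cite{MV2}, the interpretation of the absorption as a linear potential \cite{DK,Ma,GV}, and the passage from $u\le Cv$ to $u\le v$ by convexity \cite{MV1}. The central step here is Proposition \ref{key}, which builds a nearly optimal test function out of an arbitrary supersolution. It only involves the truncation $\min(v,t^{-a/2})$, and we use (\ref{grad}) in Proposition \ref{trunc} to show that truncation does not change the trace.

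\section{Solutions and pointwise estimates}\label{s2}

In this section $q>1$ is arbitrary. We write $u(t)=u(\cdot,t)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Unless otherwise stated, constants $C$ depend only on $N$ and $q$.

A \textit{solution} (resp.\ \textit{supersolution}) is a nonnegative $u\in C^{2,1}(Q_T)$ such that $\Lc u=0$ (resp.\ $\Lc u\ge0$). A \textit{weak solution} is a nonnegative $u\in C((0,T);L^1_{loc}(\R^N))$, with $|\nabla u|^q\in L^1_{loc}(Q_T)$, which satisfies (\ref{eq}) in $\mathcal D'(Q_T)$. These notions are invariant under the scaling
\begin{equation}\label{scal}
u\mapsto\ell^au(x_0+\ell x,\ell^2t),\qquad \ell>0,\ x_0\in\R^N .
\end{equation}
We use the following results, see \cite[Theorems 1.2, 2.3 and Remark 2.4]{Bi} for (i), (ii) and \cite{GGK} for (iii).

\begin{theorem}\label{known}
(i) Every solution satisfies (\ref{grad}). If $q\le2$, every weak solution is a solution.

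(ii) A locally uniformly bounded sequence of solutions has a subsequence which converges in $C^{2,1}_{loc}(Q_T)$ to a solution.

(iii) For every nonnegative $f\in C_b(\R^N)$ there is a bounded solution in $Q_\infty$, continuous up to $t=0$, such that $u(0)=f$.
\end{theorem}

By (\ref{grad}), every solution satisfies
\begin{equation}\label{lip}
|\nabla u^{1/p}|\le Ct^{-1/q},\qquad u(x,t)\le C\big(u(y,t)+t^{1-p}|x-y|^p\big).
\end{equation}

\begin{lemma}\label{max}
Let $v$ be a supersolution in $Q_T$ and $\tau<T$. Let $z$ be continuous on $\R^N\times[0,\tau]$ and $C^{2,1}$ for $t>0$, with $\Lc z\le0$, $z\le A\langle x\rangle^p$ and $|\nabla z|\le A\langle x\rangle^{p-1}$ for some $A$. If $z(x,0)\le\liminf_{(y,t)\to(x,0)}v(y,t)$ for all $x$, then $z\le v$.
\end{lemma}

\begin{proof}
Let $\phi=\varepsilon e^{kt}\langle x\rangle^{p+1}$. If $z-v-\phi$ is positive somewhere, it has a positive maximum at a point with $t>0$. At this point $\phi\le z\le A\langle x\rangle^p$ and $|\nabla\phi|\le(p+1)\phi/\langle x\rangle$, hence $|\nabla v|=|\nabla z-\nabla\phi|\le C_A\langle x\rangle^{p-1}$. Since $(p-1)(q-1)=1$,
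\[
k\phi\le\Delta\phi+|\nabla v|^q-|\nabla z|^q\le\Delta\phi+q|\nabla v|^{q-1}|\nabla\phi|\le C'_A\phi,
\]
where $C'_A$ does not depend on $k,\varepsilon$. We take $k>C'_A$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{min}
Let $v$ be a supersolution, $x\in\R^N$, $0<s<t<T$ and $L>0$. There is $y\in\R^N$ such that
\[
v(y,s)+L|y-x|\le v(x,t)+L^qt+(N+1)L\sqrt t .
\]
\end{lemma}

\begin{proof}
Let $m$ be the minimum of the left-hand side over $y$. The function
\[
z(y,\tau)=m-L(t+|y-x|^2)^{1/2}-(L^q+NLt^{-1/2})(\tau-s)
\]
satisfies $\Lc z\le0$ and $z(s)\le v(s)$. Lemma \ref{max} gives $z(x,t)\le v(x,t)$.
\end{proof}

Let $u$ be a solution and $\tau<T$. Taking $x=0$, $L=1$ and a fixed $t\in(\tau,T)$, we obtain points $y_s$ such that
\begin{equation}\label{ys}
\sup_{0<s\le\tau}\big(u(y_s,s)+|y_s|\big)<\infty .
\end{equation}
Then (\ref{lip}) and (\ref{grad}) give, for some $A=A(u,\tau)$,
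\begin{equation}\label{growth}
u(x,s)\le As^{1-p}\langle x\rangle^p,\qquad|\nabla u(x,s)|\le As^{1-p}\langle x\rangle^{p-1},\qquad0<s\le\tau .
\end{equation}

Next we give two inequalities of Harnack type. The first is known \cite{CC}, see also \cite{ChS}. Both follow from an averaging argument in the spirit of \cite{CS}.

\begin{lemma}\label{har}
(i) Let $q>2$, and let $z\in C^{2,1}(\R^N\times[s,t])$ satisfy $\Lc z\le0$. Then for all $x,y$,
\begin{equation}\label{h1}
z(x,t)\le z(y,s)+\omega(x-y,t-s),\qquad\omega(x,t):=C(t^{1-p}|x|^p+t^{1-p/2}).
\end{equation}
(ii) Let $q<2$, let $u$ be a solution, and $0<2s\le t<T$. Then for all $x,y$,
\begin{equation}\label{h2}
u(x,t)\le C\big(u(y,s)+s^{-a/2}+t^{1-p}|x-y|^p\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the multiple of $(1-|\xi|^2)_+^{p+1}$ with integral $1$. Then $|\nabla\varphi|^p\varphi^{1-p}$ is bounded. Let $c(\tau)$ be the affine path with $c(s)=y$, $c(t)=x$, and let $r(\tau)>0$ satisfy $|r'|\le1/r$. We set
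\[
I(\tau)=\int z(c(\tau)+r(\tau)\xi,\tau)\varphi(\xi)\,d\xi,\qquad b=c'+r'\xi-\frac{\nabla\varphi}{r\varphi}.
\]
From $\Lc z\le0$, an integration by parts and Young's inequality,
\[
I'\le\int(b\cdot\nabla z-|\nabla z|^q)\varphi\le\int|b|^p\varphi\le C(|c'|^p+r^{-p}).
\]
For (i) we take $r^2=(\tau-s)(t-\tau)/(t-s)$ and integrate on $(s,t)$, using $p<2$. For (ii) we take $z=u$ and $r=\sqrt\tau$, and find $I(t)\le I(s)+C(t^{1-p}|x-y|^p+s^{-a/2})$. By (\ref{lip}), $u(x,t)\le C(I(t)+t^{-a/2})$ and $I(s)\le C(u(y,s)+s^{-a/2})$.
\end{proof}

\section{Fine trace and upper estimate}\label{s3}

In Sections \ref{s3}, \ref{s4} and \ref{s5} we assume $1<q<2$.

\subsection{The test functions}

We set $\E_t(\eta)=\int_0^t\|\nabla P_\tau\eta\|_p^p\,d\tau$ and $\E=\E_\infty$. The space $W$ is the Besov space $B^{a/p}_{p,p}$. It is separable and $C_c^\infty$ is dense in it. We use the description of $W$ and of its dual by the heat semigroup, see \cite{Ta,Tr}. A function $\eta\in L^p$ lies in $W$ if and only if $\E_t(\eta)<\infty$ for some $t>0$, the quantity $\|\eta\|_p^p+\E(\eta)$ is equivalent to $\|\eta\|_W^p$, and
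\begin{equation}\label{dual}
\int_0^1t^{-q/2}\|P_t\nu\|_q^q\,dt<\infty\qquad\text{for }\nu\in W^*=B^{-a/p}_{q,q}.
\end{equation}
For $\eta\in W$, $d\in W^{1,p}(\R^N)$ and $s>0$ we have
\begin{gather}
\|P_s\eta-\eta\|_p^p\le Cs^{a/2}\E_s(\eta),\qquad s\|\nabla P_s\eta\|_p^p\le\E_s(\eta),\label{el1}\\
\E(d)\le s\|\nabla d\|_p^p+Cs^{-a/2}\|d\|_p^p.\label{el2}
\end{gather}
The first inequality follows from $\|\partial_tP_t\eta\|_p\le Ct^{-1/2}\|\nabla P_{t/2}\eta\|_p$ and H\"older's inequality. The second holds because $\|\nabla P_t\eta\|_p$ is nonincreasing. For the third we split the integral at $s$.

We write q.e.\ for ``outside a polar set''. The precise representative of $\eta\in W$ is the upper limit of its averages on $B(x,r)$ as $r\to0$. It has three standard properties.
\begin{itemize}
\item Quasi every point is a Lebesgue point of $\eta$.
\item There are open sets of arbitrarily small capacity such that the restriction of $\eta$ to their complement is continuous.
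\item A convergent sequence of $W$ has a subsequence which converges q.e.\ to its limit.
\end{itemize}
We recall the reason, following \cite{Ki}. The maximal operator $\mathbf M$ satisfies $|\mathbf M\eta(\cdot+h)-\mathbf M\eta|\le\mathbf M(\eta(\cdot+h)-\eta)$, so it is bounded on $W$. Thus the open set $\{\mathbf M\eta>\lambda\}$ has capacity at most $C\lambda^{-p}\|\eta\|_W^p$, and the three properties follow from the density of $C_c^\infty$.

At a Lebesgue point $x$ of $\eta\in X$ we have $P_t|P_t\eta-\eta(x)|(x)\le P_{2t}|\eta-\eta(x)|(x)\to0$. Hence, by dominated convergence, for every bounded $m\in\mathcal M_0$ and $\zeta\in C_b(\R^N)$,
\begin{equation}\label{leb}
\lim_{t\to0}\int(P_tm)(P_t\eta)^p\zeta\,dx=\lim_{t\to0}\int P_t\big((P_t\eta)^p\zeta\big)\,dm=\int\eta^p\zeta\,dm .
\end{equation}
Note also that $X$ is stable under $\eta\mapsto\eta^p$, and under multiplication by nonnegative bounded Lipschitz functions.

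\begin{lemma}\label{app}
Let $\eta,\eta_1,\eta_2,\ldots\in X$, with $\eta=0$ q.e.\ outside $\bigcup_j\{\eta_j>0\}$. There are $\xi_k\in X$ and integers $n_k$ such that $\xi_k\to\eta$ in $W$, $\xi_k\le\eta$, and $\xi_k\le n_k(\eta_1+\dots+\eta_{n_k})$.
\end{lemma}

\begin{proof}
Choose open sets $O_k$ containing the exceptional set, with $\cp(O_k)<2^{-k}$, such that $\eta$ and all the $\eta_j$ are continuous on $\R^N\setminus O_k$. There are $\theta_k\ge0$ with $\theta_k\ge\|\eta\|_\infty$ a.e.\ on $O_k$, and $\theta_k\to0$ in $W$ and a.e. Let $\xi_k=(\eta-1/k-\theta_k)^+$. Then $0\le\xi_k\le\eta$, $\xi_k\to\eta$ a.e., and
\[
|\xi_k(x)-\xi_k(y)|\le|\eta(x)-\eta(y)|+|\theta_k(x)-\theta_k(y)|.
\]
So $\xi_k\to\eta$ in $W$, by the generalized dominated convergence theorem. Moreover $\xi_k=0$ a.e.\ outside the compact set $\{\eta\ge1/k\}\setminus O_k$. The relatively open sets $\{\eta_j>0\}$ cover this set, so a finite sum of the $\eta_j$ has a positive lower bound on it.
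\end{proof}

\subsection{The upper estimate}

In the rest of this section $u$ is a fixed solution in $Q_T$. Let $s\in[0,T)$, let $\xi\in W$ be nonnegative and bounded by a Gaussian function, and set $\phi(t)=P_{t-s}\xi$ and $U=u\phi^p$. Then $U_t-\Delta U=-g$ for $t>s$, where
\begin{equation}\label{g}
g=|\nabla u|^q\phi^p+2p\phi^{p-1}\nabla u\cdot\nabla\phi+p(p-1)u\phi^{p-2}|\nabla\phi|^2\ge-C|\nabla\phi|^p,
\end{equation}
by Young's inequality, since $(p-1)q=p$ and $u\ge0$. By (\ref{growth}), $U$, $\nabla U$ and $g$ have Gaussian decay, locally uniformly in $t>s$. Therefore
\begin{equation}\label{duh}
U(t)=P_{t-s'}U(s')-\int_{s'}^tP_{t-\tau}g(\tau)\,d\tau,\qquad s<s'<t<T,
\end{equation}
and
\begin{equation}\label{mon}
\int U(t)\le\int U(s')+C\int_{s'}^t\|\nabla\phi(\tau)\|_p^p\,d\tau .
\end{equation}
If $s>0$, then (\ref{mon}) also holds for $s'=s$, by dominated convergence.

Take now $s=0$ and $\xi=\eta\in X$. By (\ref{mon}), the following limit exists in $[0,\infty]$:
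\begin{equation}\label{Lam}
\Lambda(\eta):=\lim_{t\to0}\int u(t)(P_t\eta)^p=\sup_{0<t<T}\Big(\int u(t)(P_t\eta)^p-C\E_t(\eta)\Big).
\end{equation}
The map $\Lambda^{1/p}$ is nondecreasing, homogeneous and subadditive. Each term of the supremum is continuous along sequences which are dominated by an element of $X$ and converge in $W$. Thus
\begin{equation}\label{lsc}
\xi_k\in X,\quad\xi_k\le\eta,\quad\xi_k\to\eta\text{ in }W\qquad\Longrightarrow\qquad\Lambda(\xi_k)\to\Lambda(\eta).
\end{equation}
We set $D=\{\eta\in X:\Lambda(\eta)<\infty\}$.

\begin{lemma}\label{up}
For $\eta\in D$ there is a nonnegative measure $m_\eta$ of mass $\Lambda(\eta)$, supported in $\operatorname{supp}\eta$, such that
\begin{equation}\label{L1}
\lim_{t\to0}\|u(t)(P_t\eta)^p-P_tm_\eta\|_1=0,
\end{equation}
\begin{equation}\label{upper}
u\,(P_t\eta)^p\le P_tm_\eta+C\K[\eta]\qquad\text{in }Q_T .
\end{equation}
If $\xi\in X$ and $\xi\le\eta$, then $m_\xi\le m_\eta$.
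\end{lemma}

\begin{proof}
We have $g^-\in L^1(Q_T)$, and $\int U(s')$ is bounded as $s'\to0$. Integrating (\ref{duh}), we get $g\in L^1(Q_t)$ for $t<T$. Let $m_\eta$ be a weak$^*$ cluster point of $U(s')$ as $s'\to0$. By (\ref{duh}) and Fatou's lemma, $\|U(t)-P_tm_\eta\|_1\le\|g\|_{L^1(Q_t)}$, which is (\ref{L1}). Hence $U(t)\to m_\eta$ against $C_b(\R^N)$. This gives the mass and the monotonicity. At positive distance from $\operatorname{supp}\eta$, the function $P_t\eta$ is exponentially small as $t\to0$, so (\ref{growth}) gives the assertion on the support. Finally (\ref{upper}) follows from (\ref{g}), (\ref{duh}) and (\ref{L1}) as $s'\to0$.
\end{proof}

\subsection{Construction of the fine trace}

\begin{proposition}\label{rep}
There is $\mu\in\mathcal M_0$ such that $\Lambda(\eta)=\int\eta^pd\mu$ for all $\eta\in X$. For any such $\mu$ and any $\eta\in D$, we have $m_\eta=\eta^p\mu$.
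\end{proposition}

\begin{proof}
\textbf{(i) If $\eta\in D$ vanishes q.e.\ on a Borel set $E$, then $m_\eta(E)=0$.} We may assume $E$ compact. We apply Lemma \ref{app} with functions $\eta_j\in C_c^\infty(\R^N\setminus E)$ whose positivity sets cover $\R^N\setminus E$. The support of $\xi_k$ does not meet $E$, so
\[
\Lambda(\xi_k)=m_{\xi_k}(\R^N\setminus E)\le m_\eta(\R^N\setminus E).
\]
By (\ref{lsc}), $m_\eta(\R^N)\le m_\eta(\R^N\setminus E)$, as claimed. In particular $m_\eta\in\mathcal M_0$.

\textbf{(ii) Definition of $\mu$.} Let $\eta,\xi\in D$ and $\zeta\in C_b(\R^N)$. We compute the limit of $\int u(t)(P_t\eta)^p(P_t\xi)^p\zeta$ in two ways, by (\ref{L1}) and (\ref{leb}), and obtain
\begin{equation}\label{sym}
\xi^pm_\eta=\eta^pm_\xi .
\end{equation}
Let $(\eta_j)$ be dense in $D$ for the norm of $W$, and $\Rc=\bigcup_j\{\eta_j>0\}$. By (\ref{sym}), the measures $\eta_j^{-p}m_{\eta_j}$ on $\{\eta_j>0\}$ agree on the intersections, and define a measure $\mu_0$ on $\Rc$. We set $\mu(E)=\mu_0(E\cap\Rc)$ if $E\setminus\Rc$ is polar, and $\mu(E)=\infty$ otherwise. Then $\mu\in\mathcal M_0$.

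\textbf{(iii) Representation.} Let $\eta\in D$. It is the q.e.\ limit of a sequence taken from $(\eta_j)$, so $\eta=0$ q.e.\ outside $\Rc$. By (i), both $m_\eta$ and $\eta^p\mu$ vanish outside $\Rc$. They coincide on each set $\{\eta_j>0\}$ by (\ref{sym}). Thus $m_\eta=\eta^p\mu$ and $\Lambda(\eta)=\int\eta^pd\mu$.

Conversely, let $\eta\in X$ with $\int\eta^pd\mu<\infty$. Then $\eta=0$ q.e.\ outside $\Rc$. The functions $\xi_k$ of Lemma \ref{app} lie in $D$, and $\Lambda(\eta)=\lim\int\xi_k^pd\mu\le\int\eta^pd\mu$. So $\eta\in D$, and the representation holds on all of $X$.

Finally, for $\eta\in D$, the bounded measure $\eta^p\mu$ is determined by the numbers $\Lambda(\zeta\eta)$ with $0\le\zeta\in C_c^\infty$. Hence it does not depend on the choice of $\mu$.
\end{proof}

\begin{proposition}\label{trunc}
For all $\eta\in X$ and $\kappa>0$,
\[
\lim_{s\to0}\int\min(u(s),\kappa s^{-a/2})\,\eta^p=\Lambda(\eta).
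\]
\end{proposition}

\begin{proof}
Let $\phi_s=P_s\eta$ and $J(s)=\int\min(u(s),\kappa s^{-a/2})\phi_s^p$. By (\ref{el1}) and Minkowski's inequality, it suffices to show that $J(s)\to\Lambda(\eta)$. Clearly $\limsup J\le\Lambda(\eta)$. Let $l=\liminf_{s\to0}J(s)$. We must prove $\Lambda(\eta)\le l$, so we assume $l<\infty$ and let $s\to0$ along a sequence on which $J(s)\to l$. In this proof the constants may also depend on $\eta,\kappa,l$. Set
\[
\chi_s=\min\Big(1,\big(2(\kappa^{-1}s^{a/2}u(s))^{1/p}-1\big)^+\Big),\qquad d_s=\chi_s\phi_s .
\]
Then $\chi_s=1$ where $u(s)\ge\kappa s^{-a/2}$, and $\chi_s=0$ outside $A_s=\{u(s)>2^{-p}\kappa s^{-a/2}\}$. By (\ref{lip}),
\[
|\nabla\chi_s|\le Cs^{\frac a{2p}-\frac1q}=Cs^{-1/2}.
\]
Moreover $\int_{A_s}\phi_s^p\le Cs^{a/2}J(s)$. With (\ref{el1}) we deduce $\|d_s\|_p^p\le Cs^{a/2}$ and $\|\nabla d_s\|_p^p\le C/s$. Hence $\E(d_s)\le C$ by (\ref{el2}).

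Let $\varepsilon\in(0,1]$. We apply (\ref{mon}) with $s'=s$ and $\xi=\phi_s-\varepsilon d_s$. Since $(1-\varepsilon\chi_s)^p\le(1-\varepsilon)+\varepsilon(1-\chi_s)$, we get
\[
\int u(t)(P_t\eta-\varepsilon P_{t-s}d_s)^p\le(1-\varepsilon)\int u(s)\phi_s^p+\varepsilon J(s)+C\E_t(\eta)+C\varepsilon^p .
\]
As $s\to0$ we have $\|d_s\|_p\to0$, so $P_{t-s}d_s\to0$ uniformly. We let $s\to0$ and then $t\to0$. For $\varepsilon=1$ we obtain $\Lambda(\eta)\le l+C<\infty$. For $\varepsilon<1$ we then obtain $\Lambda(\eta)\le(1-\varepsilon)\Lambda(\eta)+\varepsilon l+C\varepsilon^p$, that is $\Lambda(\eta)\le l+C\varepsilon^{p-1}$. We let $\varepsilon\to0$.
\end{proof}

This proves (\ref{fine}). We show in the next section that $\mu$ is proper.

\section{Lower estimate and comparison}\label{s4}

\subsection{Test functions associated with a supersolution}

First we show that a smooth truncation of a supersolution satisfies a semilinear inequality. Let
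\[
\Phi(\theta)=\int_0^\theta\exp(-r^{q-1})\,dr .
\]

\begin{lemma}\label{semi}
Let $v$ be a positive supersolution and $w=t^{-a/2}\Phi(t^{a/2}v)$. Then $w\le v$, and there are constants $C,K$, depending only on $q$, such that
\[
C^{-1}w\le\min(v,t^{-a/2})\le Cw,\qquad w_t-\Delta w+Kt^{-q/2}w^q\ge0 .
\]
\end{lemma}

\begin{proof}
The bounds hold because $\Phi(\theta)\le\theta$ and $\Phi(\theta)$ is comparable to $\min(\theta,1)$. Let $\theta=t^{a/2}v$ and $L=\sqrt t\,|\nabla v|/v$. Since $\Phi''=-(q-1)\theta^{q-2}\Phi'$, the inequality $\Lc v\ge0$ gives
\[
t^{p/2}(w_t-\Delta w)\ge-\frac a2(\Phi-\theta\Phi')-\theta^q\Phi'\,\big(L^q-(q-1)L^2\big).
\]
The last factor is bounded above, because $q<2$. Both $\theta^q\Phi'$ and
\[
\Phi-\theta\Phi'=(q-1)\int_0^\theta r^{q-1}\exp(-r^{q-1})\,dr
\]
are at most $C\min(\theta,1)^q\le C\Phi^q$. Finally $t^{-p/2}\Phi^q=t^{-q/2}w^q$.
\end{proof}

\begin{proposition}\label{key}
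Let $v$ be a supersolution in $Q_T$, with $T>1$, and let $M>v(0,1)$. There is $\eta\in X$, with $\eta\le1$, such that
\begin{equation}\label{three}
\limsup_{s\to0}\int\min(v(s),s^{-a/2})\,\eta^pG_1+\K[\eta](0,1)+\big(1-P_1\eta(0)\big)^p\le CM .
\end{equation}
\end{proposition}

\begin{proof}
Adding a positive constant to $v$, we may assume that $v>0$ and $v(0,1)=M$. Let $w$ be given by Lemma \ref{semi}, and $V=Kt^{-q/2}w^{q-1}$. Then $V$ is of class $C^1$ and
\begin{equation}\label{V}
w_t-\Delta w+Vw\ge0,\qquad0<V\le C/t,\qquad t^{p/2}V^{p-1}=K^{p-1}w .
\end{equation}

\textbf{(i) The adjoint equation.} Let $\Gamma(t)=G_{1-t}$. Let $\rho(y,t)$ be the fundamental solution of $\partial_t-\Delta+V$ from $(y,t)$ to $(0,1)$, which exists because $V$ is bounded for $t$ away from $0$. It is a classical solution of $\rho_t+\Delta\rho=V\rho$ in $Q_1$, it satisfies $0<\rho\le\Gamma$, and
\begin{equation}\label{rho}
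\rho(s)=\Gamma(s)-\int_s^1P_{t-s}\big((V\rho)(t)\big)\,dt,\qquad0<s<1 .
\end{equation}
Let $\psi=\rho/\Gamma\in(0,1]$. Since $\Gamma_t+\Delta\Gamma=0$,
\[
(\partial_t+\Delta)(\psi^p\Gamma)=pV\psi^p\Gamma+p(p-1)\psi^{p-2}|\nabla\psi|^2\Gamma\ge pV\psi^p\Gamma .
\]
We multiply the first inequality of (\ref{V}) by $\psi^p\Gamma$ and integrate. For $0<s<t<1$ this gives
\[
\int(w\psi^p\Gamma)(s)+(p-1)\int_s^t\!\!\int Vw\psi^p\Gamma\le\int(w\psi^p\Gamma)(t)\le\int(w\Gamma)(t).
\]
The integration by parts is justified with a cutoff in space. Indeed $w$ is bounded on $\R^N\times[s,t]$, and $|\nabla(\psi^p\Gamma)|\le p(|\nabla\rho|+|\nabla\Gamma|)$ is integrable there by (\ref{rho}). As $t\to1$ the right-hand side tends to $w(0,1)\le M$. We set
\[
h=V\psi,\qquad\gamma(t)=t^{1/2}\Big(\int(h^p\Gamma)(t)\Big)^{1/p},
\]
and $\gamma(t)=0$ for $t\ge1$. By the identity in (\ref{V}), $\gamma^p=K^{p-1}\int Vw\psi^p\Gamma$. Therefore
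\begin{equation}\label{energy}
\sup_{0<s<1}\int(w\psi^p\Gamma)(s)\le M,\qquad\int_0^1\gamma^p\,dt\le CM .
\end{equation}

\textbf{(ii) The value of $\psi$ at time $0$.} We define
\[
b_t=\frac{P_t((h\Gamma)(t))}{G_1},\qquad\eta_0=1-\int_0^1b_t\,dt .
\]
By (\ref{rho}), $G_1(1-\int_s^1b_t\,dt)=P_s\rho(s)\ge0$. Thus $0\le\eta_0\le1$. The identity $G_t(y-z)G_{1-t}(z)=G_1(y)G_{t(1-t)}(z-(1-t)y)$ shows that
\[
b_t(y)=\big(P_{t(1-t)}h(t)\big)((1-t)y).
\]
By H\"older's inequality, $|P_rf|^p\le P_r|f|^p$ and $|\nabla P_rf|^p\le Cr^{-p/2}P_r|f|^p$. Hence both $b_t^p$ and $t^{p/2}|\nabla b_t|^p$ are at most $CP_t((h^p\Gamma)(t))/G_1$, and
\begin{equation}\label{bt}
\int b_t^pG_1\le Ct^{-p/2}\gamma(t)^p,\qquad\int|\nabla b_t|^pG_1\le Ct^{-p}\gamma(t)^p .
\end{equation}
Since $t^{-1/2}\in L^q(0,1)$, we deduce
\begin{equation}\label{e1}
1-P_1\eta_0(0)=\int_0^1\!\!\int b_tG_1\le C\int_0^1t^{-1/2}\gamma\,dt\le CM^{1/p}.
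\end{equation}

Next, $|\nabla P_\tau b_t|^p$ is bounded both by $C\tau^{-p/2}P_\tau(b_t^p)$ and by $P_\tau|\nabla b_t|^p$, and $P_\tau\Gamma(\tau)=G_1$. So (\ref{bt}) and Minkowski's inequality give
\[
\Big(\int|\nabla P_\tau\eta_0|^p\,\Gamma(\tau)\Big)^{1/p}\le C\int_0^1\frac{\gamma(t)\,dt}{\sqrt{t\max(t,\tau)}}=C\int_0^\infty\frac{\gamma(r\tau)\,dr}{\sqrt{r\max(r,1)}} .
\]
We take the $L^p$ norm in $\tau\in(0,1)$ and obtain
\begin{equation}\label{e2}
\K[\eta_0](0,1)^{1/p}\le C\|\gamma\|_{L^p(0,1)}\int_0^\infty\frac{r^{-1/p}\,dr}{\sqrt{r\max(r,1)}}\le CM^{1/p}.
\end{equation}
The last integral converges because $p>2$.

\textbf{(iii) Rate of convergence of $\psi(s)$ to $\eta_0$.} Let $0<2s<\delta\le1/2$. From (\ref{rho}),
\[
\eta_0G_1=P_s\rho(s)-\int_0^sP_t((V\rho)(t))\,dt,\qquad\rho(s)=P_{\delta-s}\rho(\delta)-\int_s^\delta P_{t-s}((V\rho)(t))\,dt .
\]
For $t\le1/2$ the function $\Gamma$ is bounded, so $\|(V\rho)(t)\|_p\le Ct^{-1/2}\gamma(t)$. Using $\|P_sf-f\|_p\le C\sqrt s\,\|\nabla f\|_p$, and then H\"older's inequality with $q<2$, we find
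\begin{align*}
\|\rho(s)-\eta_0G_1\|_p&\le C_\delta\sqrt s+C\sqrt s\int_s^\delta\frac{\gamma(t)\,dt}{\sqrt{t(t-s)}}+C\int_0^s\frac{\gamma(t)\,dt}{\sqrt t}\\
&\le C_\delta\sqrt s+Cs^{\frac12-\frac1p}\|\gamma\|_{L^p(0,\delta)} .
\end{align*}
Since $\delta$ is arbitrary, $\|\rho(s)-\eta_0G_1\|_p^p=o(s^{a/2})$. On any ball $B$ we have $\Gamma(s)/G_1=1+O(s)$, so $\int_B|\psi(s)-\eta_0|^p=o(s^{a/2})$. By Minkowski's inequality, Lemma \ref{semi} and (\ref{energy}),
\begin{equation}\label{e3}
\limsup_{s\to0}\int_B\min(v(s),s^{-a/2})\,\eta_0^pG_1\le C\limsup_{s\to0}\int_B(w\psi^p\Gamma)(s)\le CM,
\end{equation}
with $C$ independent of $B$.

\textbf{(iv) Compact support.} Let $\eta=\zeta\eta_0$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$, $\zeta=1$ on $B(0,R)$ and $|\nabla\zeta|\le1/R$. Then $\nabla P_\tau\eta=\zeta\nabla P_\tau\eta_0+k_\tau$, with
\[
k_\tau(y)=\int\nabla G_\tau(z)\big(\zeta(y-z)-\zeta(y)\big)\eta_0(y-z)\,dz .
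\]
We have $\|k_\tau\|_r\le C\|\nabla\zeta\|_r$ for $r=p$ and $r=\infty$. Since $\Gamma$ has a positive lower bound on $\operatorname{supp}\zeta\times(0,1/2)$, (\ref{e2}) gives $\E_{1/2}(\eta)<\infty$. Thus $\eta\in X$. Moreover $\K[\eta](0,1)^{1/p}\le CM^{1/p}+C/R$, and $P_1\eta(0)\to P_1\eta_0(0)$ as $R\to\infty$. With (\ref{e1}) and (\ref{e3}), this proves (\ref{three}) for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and of Theorem \ref{A}(i)]
Under the scaling (\ref{scal}), the measure $\mu$ of Proposition \ref{rep} becomes $E\mapsto\ell^{a-N}\mu(x_0+\ell E)$. Both $F_\mu$ and $\min(u,t^{-a/2})$ then transform like $u$. So we may take $(x,t)=(0,1)$.

Let $\eta\in X$, $\eta\le1$, with $P_1(\eta^p\mu)(0)<\infty$. Then $\eta\in D$. If $P_1\eta(0)\ge1/2$, then (\ref{upper}) gives
\begin{equation}\label{u01}
u(0,1)\le C\Big(\int\eta^pG_1\,d\mu+\K[\eta](0,1)\Big).
\end{equation}
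Otherwise $1\le2^p(1-P_1\eta(0))^p$. Hence $\min(u(0,1),1)\le CF_\mu(0,1)$.

Conversely, $\eta=0$ gives $F_\mu(0,1)\le1$. Proposition \ref{key} with $v=u$, and (\ref{fine}) applied to $\eta G_1^{1/p}\in X$, give $F_\mu(0,1)\le Cu(0,1)$. This proves Theorem \ref{B}.

By (\ref{ys}), $F_\mu(y_s,s)\le Cu(y_s,s)<s^{-a/2}$ for small $s$. So some $\eta\ne0$ gives a finite value in the definition of $F_\mu(y_s,s)$, and $\mu$ is proper.
\end{proof}

\subsection{The comparison principle}

In view of (\ref{fine}), Theorem \ref{A}(ii) is contained in the following result.

\begin{theorem}\label{comp}
Let $u$ be a solution in $Q_T$ with fine trace $\mu$. Let $v$ be a supersolution in $Q_T$ such that
\begin{equation}\label{H}
\limsup_{s\to0}\int\min(v(s),\kappa s^{-a/2})\,\eta^p\ge\int\eta^pd\mu\qquad\text{for all }\eta\in X,\ \kappa>0 .
\end{equation}
Then $u\le v$ in $Q_T$.
\end{theorem}

\begin{proof}
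The hypothesis is preserved when $u$ and $v$ are both rescaled by (\ref{scal}). We first prove that $u\le C_0v$, with $C_0=C_0(N,q)\ge1$.

\textbf{(i) Points where $t^{a/2}v<\delta$.} By scaling, let $(x,t)=(0,1)$ and $v(0,1)<M<\delta$. Let $\eta$ be given by Proposition \ref{key}. We fix $\delta=\delta(N,q)>0$ so small that (\ref{three}) implies $P_1\eta(0)\ge1/2$. By (\ref{H}) applied to $\eta G_1^{1/p}$, we have $\int\eta^pG_1d\mu\le CM$. Then (\ref{u01}) gives $u(0,1)\le CM$. Letting $M\to v(0,1)$, we obtain $u(0,1)\le Cv(0,1)$.

\textbf{(ii) The other points.} Again let $(x,t)=(0,1)$, and now $M=v(0,1)\ge\delta$. We apply Lemma \ref{min} with $L=M^{1/q}$. For each $s\in(0,1)$ there is $y$ such that
\[
v(y,s)+M^{1/q}|y|<C_1M,
\]
where $C_1=C_1(N,q)$ may be taken larger than $2^{a/2}$. We choose $s$ by $s^{a/2}C_1M=\delta$. Then $s\le1/2$, $s^{-a/2}\le CM$ and $|y|^p\le CM$. Moreover $s^{a/2}v(y,s)<\delta$, so $u(y,s)\le CM$ by (i). Now (\ref{h2}) gives $u(0,1)\le CM$. Thus $u\le C_0v$ in $Q_T$.

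\textbf{(iii) Removing the constant.} Let $\lambda^*$ be the largest $\lambda\in[0,1]$ such that $\lambda u\le v$ in $Q_T$. Then $\lambda^*\ge1/C_0$. For $0<\lambda<\lambda^*$ we set
\[
v_\lambda=\frac{v-\lambda u}{1-\lambda}\ge\Big(1-\frac\lambda{\lambda^*}\Big)v\ge0 .
\]
By convexity, $0\le\Lc v\le\lambda\Lc u+(1-\lambda)\Lc v_\lambda$, so $v_\lambda$ is a supersolution.

We claim that $v_\lambda$ satisfies (\ref{H}). If $\int\eta^pd\mu=\infty$, this follows from the lower bound on $v_\lambda$. If $\int\eta^pd\mu<\infty$, we use the inequality
\[
\min(v,(1-\lambda)k)\le\lambda\min\Big(u,\frac{1-\lambda}\lambda k\Big)+(1-\lambda)\min(v_\lambda,k),\qquad k=\kappa s^{-a/2}.
\]
With (\ref{H}) and (\ref{fine}), it gives
\[
\int\eta^pd\mu\le\lambda\int\eta^pd\mu+(1-\lambda)\limsup_{s\to0}\int\min(v_\lambda(s),\kappa s^{-a/2})\,\eta^p,
\]
and the claim follows.

Hence $u\le C_0v_\lambda$, that is $(\lambda+(1-\lambda)/C_0)u\le v$. Letting $\lambda\to\lambda^*$, we get $\lambda^*+(1-\lambda^*)/C_0\le\lambda^*$. Therefore $\lambda^*=1$.
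\end{proof}

\section{Existence results}\label{s5}

A nonnegative element $\nu$ of $W^*$ is a Radon measure, and $\nu(O)\le\|\nu\|_{W^*}\cp(O)^{1/p}$ for every open set $O$. So $\nu\in\mathcal M_0$, and $\langle\nu,\eta\rangle=\int\eta\,d\nu$ for all $\eta\in W$, by density and q.e.\ convergence. Since $\||\eta|\|_W\le\|\eta\|_W$, any measure between $0$ and $\nu$ also lies in $W^*$. We denote by $\mathcal G$ the set of nonnegative elements of $W^*$ with compact support.

\begin{lemma}\label{good}
Every $\nu\in\mathcal G$ is the trace and the fine trace of a solution $u_\nu$ in $Q_\infty$.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $u_\varepsilon$ be the solution of Theorem \ref{known}(iii) with datum $P_\varepsilon\nu$. By the maximum principle, $0<u_\varepsilon(t)\le P_{t+\varepsilon}\nu$. Let $w_\varepsilon\le u_\varepsilon$ be the function given by Lemma \ref{semi}. Since $\Phi'(0)=1$, we have $w_\varepsilon(t)\to P_\varepsilon\nu$ pointwise as $t\to0$. Integrating the inequality satisfied by $w_\varepsilon$, we find
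\[
\int u_\varepsilon(t)\ge\int w_\varepsilon(t)\ge\nu(\R^N)-e(t),\qquad e(t)=K\int_0^t\tau^{-q/2}\|P_\tau\nu\|_q^q\,d\tau .
\]
Thus $\|P_{t+\varepsilon}\nu-u_\varepsilon(t)\|_1\le e(t)$, and $e(t)\to0$ as $t\to0$ by (\ref{dual}). By Theorem \ref{known}(ii), a sequence $u_{\varepsilon_n}$ with $\varepsilon_n\to0$ converges to a solution $u_\nu$, and $\|P_t\nu-u_\nu(t)\|_1\le e(t)$. So $u_\nu$ has trace $\nu$. By (\ref{leb}), its fine trace is also $\nu$.
\end{proof}

A general measure is approximated by means of the Hahn-Banach theorem, a device which goes back to \cite{FP}.\medskip

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Let $\mu\in\mathcal M_0$ be proper, and let
\[
\mathcal G_\mu=\Big\{\nu\in\mathcal G:\ \int\eta\,d\nu\le\int\eta\,d\mu\text{ for all }\eta\in X\Big\}.
\]
The map $\eta\mapsto\int\eta^+d\mu$ from $W$ to $[0,\infty]$ is sublinear. It is lower semicontinuous, by q.e.\ convergence and Fatou's lemma. Hence it is the supremum of the elements of $W^*$ below it. These elements are nonnegative, since the map vanishes on nonpositive functions, and their restrictions to balls lie in $\mathcal G_\mu$. As $\eta^p\in X$ for $\eta\in X$, we get
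\begin{equation}\label{sup}
\int\eta^pd\mu=\sup_{\nu\in\mathcal G_\mu}\int\eta^pd\nu,\qquad\eta\in X .
\end{equation}

Let $\nu_1,\nu_2\in\mathcal G_\mu$. For any Lipschitz function $\zeta$ with values in $[0,1]$, we have $\zeta\nu_1+(1-\zeta)\nu_2\in\mathcal G_\mu$. By approximation in $L^1(\nu_1+\nu_2)$, this remains true when $\zeta$ is the characteristic function of a Borel set. Hence $\max(\nu_1,\nu_2)\in\mathcal G_\mu$. By Theorem \ref{A}(ii), the family $(u_\nu)_{\nu\in\mathcal G_\mu}$ is directed upwards. By (\ref{Lam}),
\begin{equation}\label{bound}
\int u_\nu(t)(P_t\eta)^p\le\int\eta^pd\mu+C\E_t(\eta),\qquad\eta\in X .
\end{equation}
Since $\mu$ is proper, (\ref{bound}) and (\ref{lip}) show that the family is locally uniformly bounded in $Q_\infty$.

Choose a nondecreasing sequence $(\nu_n)$ in $\mathcal G_\mu$ such that $u_{\nu_n}\to\sup_\nu u_\nu$ on a countable dense subset of $Q_\infty$. By Theorem \ref{known}(ii), $u=\lim u_{\nu_n}$ is a solution. By continuity, $u\ge u_\nu$ for all $\nu\in\mathcal G_\mu$, so (\ref{sup}) gives $\mu\preceq\mu_u$. Also $u$ satisfies (\ref{bound}), so $\mu_u\preceq\mu$. Uniqueness follows from Theorem \ref{A}(ii).
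\end{proof}

\section{The case $q>2$}\label{s6}

Here $p<2$, so the function $\omega$ of (\ref{h1}) satisfies $\omega(0,t)\to0$ as $t\to0$.\medskip

\begin{proof}[Proof of Theorem \ref{C}]
\textbf{(i) Initial value.} For a solution $u$, we define $f_u(x)=\liminf_{(y,s)\to(x,0)}u(y,s)$. This function is lower semicontinuous, and $f_u\not\equiv\infty$ by (\ref{ys}). Taking the lower limit in (\ref{h1}), we get
\begin{equation}\label{h0}
u(x,t)\le f_u(y)+\omega(x-y,t)\qquad\text{for all }x,y .
\end{equation}
With $y=x$, this shows that $u(x,t)\to f_u(x)$ as $t\to0$.

\textbf{(ii) Comparison.} Let $f_u\le f_v$ and $h\in(0,T)$. The function $z(x,t)=u(x,t+h)-\omega(0,h)$ satisfies $\Lc z=0$, and $z(\cdot,0)\le f_v$ by (\ref{h0}). By (\ref{growth}), Lemma \ref{max} applies and gives $z\le v$. As $h\to0$ we obtain $u\le v$. The converse is obvious.

\textbf{(iii) Existence.} Let $f\ge0$ be lower semicontinuous, with $f(y_0)<\infty$. The functions $f_n(x)=\min(n,\inf_y(f(y)+n|x-y|))$ are bounded and continuous, and they increase to $f$. The corresponding solutions $u_n$ of Theorem \ref{known}(iii) form a nondecreasing sequence, by (ii). By (\ref{h0}), $u_n(x,t)\le f(y)+\omega(x-y,t)$ for all $x,y$. With $y=y_0$ we see that $(u_n)$ is locally bounded, so it converges to a solution $u$ in $Q_\infty$. With $y=x$ we get $f_u\le f$. Since $u\ge u_n$, we also have $f_u\ge f_n$ for all $n$. Thus $f_u=f$.
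\end{proof}

\section{Radon measures and singular sets}\label{s7}

We first relate the fine trace to the trace of \cite{BD3}.

\begin{lemma}\label{rough}
Let $1<q<2$, and let $u$ be a solution with fine trace $\mu$. Let $\Sc$ be the set of points all of whose neighbourhoods have infinite $\mu$-measure, and let $u_0$ be the restriction of $\mu$ to $\R^N\setminus\Sc$. Then $u$ has the trace $(\Sc,u_0)$.
\end{lemma}

\begin{proof}
The set $\Sc$ is closed and $u_0$ is a Radon measure on its complement. Let $\zeta\in C_c(\R^N\setminus\Sc)$, and let $0\le\eta\in C_c^\infty(\R^N\setminus\Sc)$ be equal to $1$ on $\operatorname{supp}\zeta$. Then $\eta\in D$, and $P_t\eta\to1$ uniformly on $\operatorname{supp}\zeta$. By (\ref{L1}) and Proposition \ref{rep}, $\int u(t)\zeta\to\int\zeta\,d\mu$.

Let $B$ be an open ball meeting $\Sc$. Take $\eta\in C_c^\infty(B)$, with $0\le\eta\le1$, equal to $1$ near a point of $\Sc$. Then $\int u(t)(P_t\eta)^p\to\infty$, while the contribution of $\R^N\setminus B$ tends to $0$ by (\ref{growth}). Hence $\int_Bu(t)\to\infty$.
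\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(i) By Lemma \ref{rough}, a solution has trace $u_0$ if and only if $u_0$ belongs to $\mathcal M_0$ and is its fine trace. A Radon measure of $\mathcal M_0$ is proper, and polar sets are Lebesgue negligible. We conclude by Theorem \ref{A}.

(ii) Let $u$ be a weak solution with trace $u_0$, and let $g$ be the density of the absolutely continuous part of $u_0$. By Jensen's inequality, the space-time mollifications $z$ of $u$ satisfy $\Lc z\le0$, hence (\ref{h1}). Since $u\in C((0,T);L^1_{loc})$, inequality (\ref{h1}) also holds for the mollifications $u(t)*\varrho_\varepsilon$ in space only. We let $s\to0$, then $\varepsilon\to0$. For each $t$ and each Lebesgue point $x$ of $u(t)$, we get
\[
u(x,t)\le g(y)+\omega(x-y,t)\qquad\text{for a.e.\ }y .
\]
Thus $u(t)\le f+\omega(0,t)$ a.e., where $f(x)=\lim_{r\to0}\operatorname{ess\,inf}_{B(x,r)}g$. This function is lower semicontinuous and $f\le g$ a.e. As $t\to0$ we obtain $u_0\le f\,dx\le g\,dx\le u_0$, so $u_0=f\,dx$.

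Conversely, let $f\in L^1_{loc}$ be nonnegative and lower semicontinuous. The solution given by Theorem \ref{C} converges to $f$ in $L^1_{loc}$, by (\ref{h0}) and dominated convergence. If $f(x_0)>0$, we may replace $f(x_0)$ by any smaller nonnegative number without losing lower semicontinuity. This gives infinitely many solutions with the same trace.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
(i) Here $a>N$, so the elements of $W$ are continuous and only the empty set is polar. With the notation of Lemma \ref{rough}, $\int\eta^pd\mu$ equals $\int\eta^pdu_0$ if $\eta=0$ on $\Sc$, and is infinite otherwise. So $(\Sc,u_0)$ determines the class of $\mu$, and $\mu$ is proper if and only if $\Sc\ne\R^N$. Every pair occurs: take $\mu(E)=u_0(E)$ if $E\cap\Sc=\emptyset$, and $\mu(E)=\infty$ otherwise. We conclude by Theorem \ref{A}.

(ii) Given a dense open subset $O$ of $B$ and $c>0$, let $f_c$ be equal to $\infty$ on $O$, to $c$ on $B\setminus O$, and to $0$ outside $B$. It is lower semicontinuous.

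If $q\ge2$, we choose $O$ such that $B\setminus O$ has positive measure. Formula (\ref{cole}) or Theorem \ref{C} gives distinct solutions $u_c$, such that $u_c(t)\to f_c$ a.e., and locally uniformly outside $\overline B$. By Fatou's lemma they all have the trace $(\overline B,0)$.

If $q_*\le q<2$, fix $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. Countable sets are polar. So we can choose $O$ and a nonnegative $\theta\in W$ such that $\theta\ge1$ a.e.\ on $O$ and $\|\theta\|_p<\|\zeta\|_p$. Then $\eta=(\zeta-\theta)^+$ lies in $X\setminus\{0\}$, and $\int\eta^pf_c=c\int\eta^p$. Hence the measures $f_c\,dx$ are proper and belong to distinct classes. By Lemma \ref{rough}, the corresponding solutions all have the trace $(\overline B,0)$.

(iii) By Lemma \ref{rough}, $u(t)\to0$ in $L^1_{loc}(\R^N\setminus E)$ if and only if $\mu_u(\R^N\setminus E)=0$. If $E$ is polar, this forces $\mu_u=0$, hence $u=0$. Otherwise $E$ contains a compact set $E'$ which is not polar. Set $\mu(A)=0$ if $A\cap E'$ is polar, and $\mu(A)=\infty$ if not. This measure is proper and is not in the class of $0$. Theorem \ref{A} gives the required solution.
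\end{proof}

\end{document}
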